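\documentclass{amsart}
\usepackage{amssymb,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{axi}[thm]{Axiom}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}

\title{Theta Functions for Minimum Storage Regenerating Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Duursma and Wang showed that an $(n,k,d,\alpha)$-MSR (minimum storage
regenerating) code exists when $d\le tr$ and
$\alpha=\binom{(t-1)r}{t-1}\le3003$, where $r=d-k+1$.
The cap on $\alpha$ marks the end of a computer verification, and they
conjectured that it can be dropped.

We give a short proof that needs no computer and no case distinction, and that
holds for every $\alpha$. The one hard step is to exhibit a single set of
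helpers that can repair a node. We index most of the helpers by roots of unity
and let them evaluate theta functions. Repair then follows from two uses of
Lagrange interpolation and a discrete Fourier transform.
\end{abstract}

\maketitle

\section{Introduction}

A storage system spreads a file over many nodes. It has to return the file when
only some of the nodes respond, and it has to rebuild a lost node without moving
much data. The following codes do both at the least possible storage cost.

\begin{dfn}\cite{DGWWR10}
Let $n>d\ge k$ and put $r:=d-k+1$. An \emph{$(n,k,d,\alpha)$-MSR code} over a
field $\F$ encodes a file of $M=k\alpha$ symbols into $n$ nodes of $\alpha$
symbols each, in such a way that
(a)~the contents of any $k$ nodes determine the file; and
(b)~the content of any node is determined by help messages from any $d$ other
nodes, where each helper computes $\beta=\alpha/r$ symbols from its own content.
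\end{dfn}

The cut-set bound of \cite{DGWWR10} rules out a smaller $\beta$, so the quantity
left to minimize is the \emph{sub-packetization level} $\alpha$. For $r\ge2$ it
must grow exponentially in $k/r$ \cite{AG19}. One line of constructions lets
$\alpha$ depend on $n$ and reaches $r^{\lceil n/(r+1)\rceil}$ \cite{LWHY23}.
Another keeps $\alpha$ independent of $n$. It includes the product-matrix codes
\cite{RSK11}, with $\alpha=r$ for $d\le2r$, and the cascade codes \cite{EM20},
with $\alpha=r^k$ for all $d$.

Duursma and Wang \cite{DW20} extended the product-matrix codes to $d\le tr$ and
named the result \emph{Atrahasis codes}. These codes can repair provided that a
certain determinant is not the zero polynomial. The main theorem of
\cite[Theorem~4]{DW20} covers $\alpha\le3003$, the range in which the
determinant was evaluated by computer, and \cite[Conjecture~5]{DW20} asserts
the same conclusion for all $\alpha$. We prove the theorem and the conjecture
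together.

\begin{thm}[main theorem]\label{thm:main}
Let $n,k,d,t$ be integers with $n-1\ge d\ge k\ge2$ and $d\le tr$, where
$r=d-k+1$. Put $\alpha:=\binom{(t-1)r}{t-1}$. Then a linear
$(n,k,d,\alpha)$-MSR code exists over every sufficiently large finite field
whose characteristic does not divide $(t-1)r$.
\end{thm}

The hypotheses give $r<d\le tr$, so $t\ge2$.

\subsection{Proofs comparison}

Table~\ref{tab:proofs} lists the existence proofs known to us. The closest is
that of Wang, Ma, Li, Zhang, Li, and Luo \cite{WMLZLL26}. They prove that the
determinant of the symmetric-power version of the code is nonzero, in every
characteristic, for $t=3,4$ and for $(t,r)=(5,2),(6,2)$. They degenerate the
repair matrix, describe its kernel by Koszul syzygies, and restore the rank by
perturbation, with an argument tailored to each $t$. Even within
$\alpha\le3003$, this leaves $(t,r)=(5,3),(5,4),(6,3),(7,2)$ to the computer.
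They also report that the journal version of \cite{DW20} extends the
computation to $\alpha\le10011$.

\begin{table}[ht]
\caption{Existence proofs for $\alpha=\binom{(t-1)r}{t-1}$.}\label{tab:proofs}
\centering\small
\begin{tabular}{lll}
\toprule
source & range & why repair works\\
\midrule
\cite{RSK11} & $t=2$ & Vandermonde matrix\\
\cite{DW20} & $\alpha\le3003$ & computer evaluation\\
\cite{WMLZLL26} & $t=3,4$; $(t,r)=(5,2),(6,2)$ & syzygies and perturbation\\
this work & all $t$ and $r$ & theta interpolation\\
\bottomrule
\end{tabular}
\end{table}

Our code is the exterior-power version of \cite[section~6.2]{DW20}, and the
passage from one good helper set to a whole code follows
\cite[section~7.1]{DW20}. Both take a few lines, and we prove them again.
The new part is Proposition~\ref{pro:key}. Three of its ingredients have
precedents. Interpolation of theta functions is classical; see \cite{Ros16}.
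A reduction of the repair equations to one scalar per $(t-1)$-subset appears,
for symmetric powers, in \cite{WMLZLL26}. The Fourier step is modeled on the way
Linial, Meshulam, and Rosenthal \cite{LMR10} compute the homology of sum
complexes.

\subsection{Shortening to the primitive case}

It is enough to treat $d=tr$, by the following device from \cite{RSK11}.

\begin{lem}[shortening]\label{lem:short}
For $\delta\ge0$, a linear $(n+\delta,k+\delta,d+\delta,\alpha)$-MSR code yields
a linear $(n,k,d,\alpha)$-MSR code over the same field.
\end{lem}

\begin{proof}
Keep only the files for which the last $\delta$ nodes store zero, and discard
those nodes. Files correspond bijectively to the contents of any $k+\delta$
nodes. Hence the kept files form a space of dimension $k\alpha$, and any $k$
remaining nodes determine them. In a repair, the discarded nodes count as
$\delta$ further helpers whose messages are known to be zero. The value of $r$,
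and so of $\beta$, does not change.
\end{proof}

With $\delta=tr-d$, Lemma~\ref{lem:short} reduces Theorem~\ref{thm:main} to the
next statement.

\begin{thm}[primitive step]\label{thm:prim}
Let $t\ge2$ and $r\ge1$. Put $k=(t-1)r+1$, $d=tr$, and
$\alpha=\binom{k-1}{t-1}$, and let $n>d$. Then a linear $(n,k,d,\alpha)$-MSR
code exists over every sufficiently large finite field whose characteristic does
not divide $k-1$.
\end{thm}

\subsection{Organization}

Section~\ref{sec:theta} proves the one lemma about theta functions that we need.
Section~\ref{sec:code} describes the code and the conditions under which it
works. Section~\ref{sec:star} meets those conditions, which proves
Theorem~\ref{thm:prim}. Section~\ref{sec:disc} says what remains open.

\section{Theta Background}\label{sec:theta}

Fix a prime $\ell$. Let $L$ be the algebraic closure of $\F_\ell$, and let
$K:=L((q))$ be the field of formal Laurent series, with its $q$-adic topology.
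Call a series $f(z)=\sum_{i\in\Z}f_iz^i$ with coefficients in $K$
\emph{analytic} if it converges at every point of $K^\times$. Analytic series
can be added, multiplied, evaluated, and rescaled by $z\mapsto az$ in the usual
way.

For a positive power $Q$ of $q$, the \emph{theta function} is
\[
\theta_Q(z):=\prod_{i\ge0}(1-Q^iz)(1-Q^{i+1}/z).
\]
Its coefficient of $z^i$ is divisible by $Q^{i(i-1)/2}$ in $L[[q]]$, so it is
analytic. The product shows that $\theta_Q(a)=0$ exactly when $a\in Q^\Z$, and
that $\theta_Q(Qz)=-z^{-1}\theta_Q(z)$. By iteration,
\begin{equation}\label{eq:shift}
\theta_Q(Q^mz)=Q^{-\binom m2}(-z)^{-m}\,\theta_Q(z)\qquad(m\ge0).
\end{equation}
For $\nu\ge1$ and $\gamma\in K^\times$, define the $K$-vector space
\[
\Theta_Q(\nu,\gamma):=\{f\text{ analytic}:f(Qz)=\gamma\,(-z)^{-\nu}f(z)\}.
\]
By \eqref{eq:shift} with $m=1$, it contains
$\theta_Q(z/u_1)\dotsm\theta_Q(z/u_\nu)$ whenever $u_1\dotsm u_\nu=\gamma$.

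\begin{lem}[Lagrange interpolation]\label{lem:lag}
Let $a_1,\dots,a_\nu\in K^\times$ be distinct modulo $Q^\Z$, and suppose that
$a_1\dotsm a_\nu\notin\gamma Q^\Z$. Then $f\mapsto(f(a_1),\dots,f(a_\nu))$ is a
bijection from $\Theta_Q(\nu,\gamma)$ to $K^\nu$.
\end{lem}

\begin{proof}
The functional equation reads $Q^if_i=(-1)^\nu\gamma f_{i+\nu}$. So
$f_0,\dots,f_{\nu-1}$ determine $f$, and the dimension is at most $\nu$.
Given $j$, put $u_i:=a_i$ for $i\ne j$ and $u_j:=\gamma/\prod_{i\ne j}a_i$.
Then $\prod_i\theta_Q(z/u_i)$ lies in $\Theta_Q(\nu,\gamma)$ and vanishes at
$a_i$ for every $i\ne j$, but not at $a_j$. Hence the map is onto, and therefore
bijective.
\end{proof}

Such points $a_i$ always exist, so $\dim\Theta_Q(\nu,\gamma)=\nu$.
From now on $\theta$ stands for $\theta_q$.

\section{Atrahasis Code}\label{sec:code}

This section restates the exterior-power code of \cite{DW20} in terms of
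alternating maps. The parameters are those of Theorem~\ref{thm:prim}.
We write $X^\vee$ for the dual of a space $X$, and $\phi(w,\dots)$ for the map
obtained from $\phi$ by fixing its first argument to be $w$.

\subsection{File format and \texorpdfstring{$M$}{M}}

Let $X:=\F^t$ and $W:=\F^k$. A file is an alternating $t$-linear map
\[
\phi\colon W^t\longrightarrow X^\vee.\tag{file format}
\]
It consists of $M=t\binom kt=k\alpha$ symbols.

\subsection{Node configuration and \texorpdfstring{$\alpha$}{alpha}}

Node $h\in[n]:=\{1,\dots,n\}$ is assigned two \emph{star vectors} $x_h\in X$ and
$w_h\in W$, and it stores
\[
\phi(w_h,\dots)(x_h).\tag{node content}
\]
This is an alternating $(t-1)$-form on $W/\langle w_h\rangle$, so it takes
$\binom{k-1}{t-1}=\alpha$ symbols. The star vectors are subject to three
conditions.

\begin{axi}\label{axi}
\leavevmode
\begin{itemize}
\item[(X)] Any $t$ of the $x_h$ form a basis of $X$.
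\item[(W)] Any $k$ of the $w_h$ form a basis of $W$.
\item[(R)] For every $f\in[n]$ and every $d$-subset
$\HH\subseteq[n]\setminus\{f\}$, the only alternating $(t-1)$-linear map
$\psi\colon W^{t-1}\to X^\vee$ with
\[
\psi(w_f,\dots)=0\qquad\text{and}\qquad
\psi(w_h,\dots)(x_h)=0\quad(h\in\HH)
\]
is $\psi=0$.
\end{itemize}
\end{axi}

Everything is linear in $\phi$. To see that some data determine a target, it
therefore suffices to see that the target vanishes whenever the data do.

\subsection{Downloading scheme}

Suppose that $k$ nodes store zero, and let $h_1,\dots,h_t$ be distinct nodes
among them. Since $\phi$ is alternating, the functional
$\phi(w_{h_1},\dots,w_{h_t})$ vanishes at each of $x_{h_1},\dots,x_{h_t}$.
By (X) it is zero. By (W) the $k$ vectors $w_h$ form a basis, so $\phi=0$.

\subsection{Repairing scheme and \texorpdfstring{$\beta$}{beta}}

To repair node $f$, each helper $h\in\HH$ plugs $w_f$ into its content and sends
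\[
\phi(w_h,w_f,\dots)(x_h).\tag{help message}
\]
This is an alternating $(t-2)$-form on $W/\langle w_h,w_f\rangle$, so it takes
$\binom{k-2}{t-2}=\alpha/r=\beta$ symbols. If all help messages are zero, then
(R) applies to $\psi:=\phi(w_f,\dots)$ and gives $\psi=0$. The content of node
$f$ is then zero as well.

Thus any star vectors that satisfy Axiom~\ref{axi} give a linear
$(n,k,d,\alpha)$-MSR code.

\section{Star Selection and Field Size}\label{sec:star}

We first satisfy (R) for a single pair $(f,\HH)$, over the field $K$. We then
satisfy all of Axiom~\ref{axi} over a finite field.

\subsection{One good helper set}

Write $p:=t-1$ and $N:=pr=k-1$, so that $d=N+r$. The space $V$ below plays the
role of $W/\langle w_f\rangle$.

\begin{pro}\label{pro:key}
Suppose that $\ell\nmid N$. There are $K$-vector spaces $X$ and $V$ of
dimensions $p+1$ and $N$, and $N+r$ pairs $(x_h,v_h)\in X\times V$, with the
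following property. If $\psi\colon V^p\to X^\vee$ is an alternating $p$-linear
map and $\psi(v_h,\dots)(x_h)=0$ for every $h$, then $\psi=0$.
\end{pro}

\begin{proof}
Let $G\subseteq L^\times$ be the group of $N$th roots of unity. It has $N$
elements because $\ell\nmid N$. As $L$ is infinite, we can pick distinct
$b_1,\dots,b_r\in L^\times\setminus G$ with $(b_1\dotsm b_r)^p\ne1$.
Note that $\theta(b_ju)\ne0$ for all $u\in G$.

Let $X$ be the dual of $\Theta_q(p+1,1)$. Then $X^\vee=\Theta_q(p+1,1)$, and
evaluation at a point $a\in K^\times$ is a vector $\mathrm{ev}_a\in X$.
Let $V$ have a basis $(e_u)_{u\in G}$. The pairs are
\[
(\mathrm{ev}_u,\ e_u)\quad(u\in G)\qquad\text{and}\qquad
\Bigl(\mathrm{ev}_{b_j},\ \sum_{u\in G}\frac{e_u}{\theta(b_j/u)}\Bigr)
\quad(1\le j\le r).
\]
Let $\psi$ be as in the statement. For $s=(s_1,\dots,s_p)\in G^p$, write
$\psi_s:=\psi(e_{s_1},\dots,e_{s_p})$ and $\sigma:=s_1\dotsm s_p$.

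\smallskip\emph{Step 1: the first $N$ pairs.}
These pairs say that $\psi_s$ vanishes at $s_1,\dots,s_p$. So does
\[
g_s(z):=\theta(z\sigma)\,\theta(z/s_1)\dotsm\theta(z/s_p)\in\Theta_q(p+1,1).
\]
Put $c(s):=\psi_s(b_1)/g_s(b_1)$. Since $g_s$ is symmetric in $s$, the function
$c$ is alternating: it changes sign when two entries are swapped, and it is zero
when two are equal. Moreover,
\[
\psi_s=c(s)\,g_s.
\]
Indeed, if $s$ has a repeated entry, both sides are zero. Otherwise they agree
at $s_1,\dots,s_p,b_1$, and Lemma~\ref{lem:lag} applies because
$\sigma b_1\notin q^\Z$. It remains to show that $c=0$.

\smallskip\emph{Step 2: the last $r$ pairs.}
The $j$th of these pairs says that
$\sum_{s_1\in G}\psi_s(b_j)/\theta(b_j/s_1)=0$ for all $s_2,\dots,s_p$.
Substitute $\psi_s=c(s)g_s$ and cancel the nonzero factors $\theta(b_j/s_i)$.
The result is the case $i=1$ of
\begin{equation}\label{eq:cycle}
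\sum_{s_i\in G}c(s)\,\theta(b_j\sigma)=0\qquad(1\le i\le p,\ 1\le j\le r),
\end{equation}
in which the entries other than $s_i$ are held fixed. The other cases follow
because $c$ is alternating.

\smallskip\emph{Step 3: Fourier transform.}
For $m=(m_1,\dots,m_p)\in\{0,\dots,N-1\}^p$, put
\[
F_m(z):=\sum_{s\in G^p}s_1^{m_1}\dotsm s_p^{m_p}\,c(s)\,\theta(z\sigma).
\]
We claim that $F_m=0$. If two of the $m_i$ are equal, this holds because $c$ is
alternating. So let the $m_i$ be distinct. By \eqref{eq:shift} and $\sigma^N=1$,
\[
F_m\in\Theta_{q^N}\bigl(N,\,q^{-\binom N2}\bigr).
\]
By \eqref{eq:shift} again,
\[
F_m(q^{m_i}b_j)=q^{-\binom{m_i}2}(-b_j)^{-m_i}
\sum_{s\in G^p}s_1^{m_1-m_i}\dotsm s_p^{m_p-m_i}\,c(s)\,\theta(b_j\sigma).
\]
The monomial in this sum does not involve $s_i$. Summing over $s_i$ first, we
get zero by \eqref{eq:cycle}. Hence $F_m$ vanishes at the $pr=N$ points
$q^{m_i}b_j$. These points are distinct modulo $q^{N\Z}$. Their product is not
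a power of $q$, since $(b_1\dotsm b_r)^p\ne1$. Lemma~\ref{lem:lag} with $Q=q^N$
now proves the claim.

The numbers $F_m(b_1)$ form the discrete Fourier transform of the function
$s\mapsto c(s)\theta(b_1\sigma)$ on $G^p$. This transform is invertible, being a
Kronecker power of a Vandermonde matrix. As $\theta(b_1\sigma)\ne0$, we conclude
that $c=0$, and so $\psi=0$.
\end{proof}

\subsection{All helper sets at once}

\begin{proof}[Proof of Theorem~\ref{thm:prim}]
Let $\F$ be a finite field of characteristic $\ell\nmid k-1$. Regard the
coordinates of the star vectors as variables. Each instance of (X), (W), or (R)
says that a certain matrix has full column rank, and the entries of that matrix
are polynomials over $\F_\ell$. For (R), it is the matrix of the displayed linear
equations in the $t\binom k{t-1}$ coordinates of $\psi$, and its entries have
degree at most $2$.

Each instance, taken alone, can be satisfied over $K$. This is clear for (X) and
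(W). For (R), write $K^k=\langle w_f\rangle\oplus V$ and give the $d$ helpers
the pairs of Proposition~\ref{pro:key}. A solution $\psi$ then vanishes on
$V^{t-1}$ by the proposition, and it vanishes everywhere because
$\psi(w_f,\dots)=0$.

So each of the matrices has a maximal minor that is a nonzero polynomial over
$\F_\ell$. The product of these minors is a nonzero polynomial of degree at most
\[
D:=t\binom nt+k\binom nk+2t\binom k{t-1}\,n\binom{n-1}d.
\]
If $|\F|>D$, the product is nonzero at some point with coordinates in $\F$.
That point satisfies Axiom~\ref{axi}, and section~\ref{sec:code} supplies the
code.
\end{proof}

This also completes the proof of Theorem~\ref{thm:main}.

\section{Discussion}\label{sec:disc}

Theta functions enter because of the factor $\theta(z\sigma)$ in $g_s$.
A polynomial of degree at most $p$ with $p$ prescribed zeros has no further
zero. Had we used such polynomials in place of $\Theta_q(p+1,1)$, the factor
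would be missing, and the $r$ systems in \eqref{eq:cycle} would coincide.
This agrees with the result of \cite{WMLZLL26} that the choice
$x_h=(1,a_h,\dots,a_h^{t-1})$ fails when $t\ge3$ and $r\ge2$. A theta function
of order $p+1$ has one more zero, located at $1/\sigma$, and that is what makes
the $r$ systems differ.

Three questions are not settled here. First, the proof needs $k-1$ distinct
roots of unity, so it says nothing about characteristics that divide $(t-1)r$;
the results of \cite{WMLZLL26} have no such restriction in the cases they cover.
Second, we obtain the codes from the exterior-power construction, and we make no
claim about the determinant of the symmetric-power construction. Third, the
bound $D$ is crude, and the star vectors of the final code are not explicit.

\begin{thebibliography}{WMLZLL26}

\bibitem[AG19]{AG19}
O.~Alrabiah and V.~Guruswami,
\emph{An exponential lower bound on the sub-packetization of MSR codes},
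STOC 2019. arXiv:1901.05112.

\bibitem[DGWWR10]{DGWWR10}
A.~G. Dimakis, P.~B. Godfrey, Y.~Wu, M.~J. Wainwright, and K.~Ramchandran,
\emph{Network coding for distributed storage systems},
IEEE Trans. Inform. Theory \textbf{56} (2010), 4539--4551.

\bibitem[DW20]{DW20}
I.~Duursma and H.-P. Wang,
\emph{Multilinear algebra for minimum storage regenerating codes},
arXiv:2006.16998, 2020. Journal version in Appl. Algebra Engrg. Comm. Comput.
Our numbering refers to the 2020 preprint.

\bibitem[EM20]{EM20}
M.~Elyasi and S.~Mohajer,
\emph{Cascade codes for distributed storage systems},
IEEE Trans. Inform. Theory \textbf{66} (2020).

\bibitem[LMR10]{LMR10}
N.~Linial, R.~Meshulam, and M.~Rosenthal,
\emph{Sum complexes---a new family of hypertrees},
Discrete Comput. Geom. \textbf{44} (2010). arXiv:0903.1359.

\bibitem[LWHY23]{LWHY23}
G.~Li, N.~Wang, S.~Hu, and M.~Ye,
\emph{MSR codes with linear field size and smallest sub-packetization for any
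number of helper nodes}, arXiv:2303.10467, 2023.

\bibitem[Ros16]{Ros16}
H.~Rosengren,
\emph{Elliptic hypergeometric functions}, lecture notes, arXiv:1608.06161, 2016.

\bibitem[RSK11]{RSK11}
K.~V. Rashmi, N.~B. Shah, and P.~V. Kumar,
\emph{Optimal exact-regenerating codes for distributed storage at the MSR and
MBR points via a product-matrix construction},
IEEE Trans. Inform. Theory \textbf{57} (2011), 5227--5239.

\bibitem[WMLZLL26]{WMLZLL26}
K.~Wang, W.~Ma, Z.~Li, Y.~Zhang, X.~Li, and G.~Luo,
\emph{MSR codes with polynomial subpacketization via symmetric algebra and
multivariate interpolation}, arXiv:2611.37207, 2026.

\end{thebibliography}

\end{document}
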